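\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Hint}{\mathcal H_{\rm int}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\sW}{\mathsf W}
\newcommand{\sv}{\mathsf v}
\newcommand{\bD}{\mathbf D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bo}{\bar\omega}
\newcommand{\vac}{|0\rangle}
\newcommand{\dG}{d\Gamma}
\newcommand{\tot}{{\rm tot}}
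\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title{The quasi-particle scattering problem with particle production:\\ asymptotic completeness at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove asymptotic completeness at all energies for translation invariant Hamiltonians on Fock space which describe massive relativistic quasi-particles and do not conserve their number. The space dimension is arbitrary. The interaction is short-range, stable, covariant under the boosts that preserve a light front, and small compared with the rest masses. Nothing is assumed about bound states, resonances or thresholds. In one space dimension the models are Poincar\'e invariant.
\end{abstract}

\tableofcontents

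\section{Introduction}

This paper concerns the large time behavior of relativistic quasi-particles which can be created and destroyed. The state obeys
\begin{equation}\label{SE}
i\partial_t\psi(t)=H\psi(t),\qquad H=H_0+V,\qquad \psi(0)=\psi\in\F .
\end{equation}
The notation is as follows.
\begin{itemize}
\item There are finitely many species $\sigma=1,\dots,\nu$ of bosons in dimension $d\ge1$, with masses $m_\sigma>0$ and dispersion relations $\omega_\sigma=\sqrt{m_\sigma^2+|p|^2}$.
\item A particle is labelled by its light-front momentum $k=(k^+,k^\perp)=(\omega_\sigma+p^1,p^2,\dots,p^d)$, which runs over $X=(0,\infty)\times\R^{d-1}$. In this variable
\[
\omega_\sigma(k)=\frac12\Big(k^++\frac{m_\sigma^2+|k^\perp|^2}{k^+}\Big).
\]
\item $\F=\Gamma(\mathfrak h)$ is the Fock space over $\mathfrak h=L^2(X;\mathbb C^\nu)$, with vacuum $\vac$ and number operator $N$. We put $H_0=\dG(\omega)$ and $K=(K^+,K^\perp)=\dG(k)$.
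\item $G$ is the group of boosts $k\mapsto(\lambda k^+,k^\perp+bk^+)$, $\lambda>0$, $b\in\R^{d-1}$.
\item $V$ is a finite sum of vertices
\begin{equation}\label{vertex}
\int v(k;k')\,\delta\Big(\sum_ik_i-\sum_jk_j'\Big)\prod_{i=1}^r\frac{a^*(k_i)\,dk_i}{\sqrt{k_i^+}}\prod_{j=1}^{r'}\frac{a(k_j')\,dk_j'}{\sqrt{k_j'^+}}
\end{equation}
with $G$-invariant functions $v$. Species indices are suppressed.
\end{itemize}
This is Dirac's front form of relativistic dynamics \cite{Di}. Hamiltonians of this kind are widely used in physics; see \cite{BPP,GW}. Here are two examples.
\begin{enumerate}
\item A vertex with $r=r'=2$ is a relativistic pair interaction.
\item For $q\in X$ let
\[
b(q)=\int\Big[u_1(k,k')\delta(k+k'-q)\,a(k)a(k')+u_2(k,k')\delta(k-k'-q)\,a^*(k')a(k)\Big]\frac{dk\,dk'}{\sqrt{k^+k'^+}} .
\]
The form factors $u_1,u_2$ are smooth and $G$-invariant. Their supports are compact modulo $G$, in $X^2$ and in $\{k-k'\in X\}$ respectively. After normal ordering, $V=\lambda\int b(q)^*b(q)\,dq\ge0$ is a sum of vertices of types $(1,1)$, $(2,2)$, $(1,3)$ and $(3,1)$. It is a version with form factors of the $\phi^4$ interaction, which corresponds formally to $u_1=1$, $u_2=2$. No conservation law bounds the number of particles.
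\end{enumerate}

For non-relativistic $N$-body systems, asymptotic completeness (AC) was proved by Sigal and Soffer \cite{SS}, by Graf \cite{Gr} and by Yafaev \cite{Ya}, and for long-range forces by Derezi\'nski \cite{D93}. Much less is known for other dispersion relations; see \cite{D90,Ge,Zi,BS}. Our starting point is the paper \cite{SW} of Soffer and Wu. They prove AC for three quasi-particles under a list of spectral and decay assumptions on the two-body subsystems. Among their motivations are the dressed particles of quantum field theory.

Once particles can be created, AC at all energies is known for spatially cut-off Hamiltonians \cite{DG99,DG00}, where particles do not interact outside a fixed region. For translation invariant models the published results are restricted to low energies or few particles \cite{SZ,CD,FGS,DM}, or to theories with a factorizing $S$-matrix and hence without particle production \cite{Le}. The state of the problem in local quantum field theory is described in \cite{DyG,Kr}. Cluster properties of relativistic models with direct interactions are studied in \cite{CP}. Here we treat all energies at once, for translation invariant models with an unbounded number of particles.

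As in \cite{SW}, we construct the channel wave operators and then show that what they miss consists of bound states. The means are different. Boost covariance implies that the density of $K^+$ has a current which is itself conserved. With these two conservation laws we build a hyperplane which adjusts its position so that no cluster straddles it. The cost of moving the hyperplane is controlled by a convex observable which does not refer to the number of particles.

Several ideas are borrowed. The convex observable is a relative of those in \cite{Gr,Ya}. The limit in Proposition \ref{DS} is of Deift--Simon type \cite{DS}. Splitting Fock space into two copies is from \cite{DG99}, and the local exchange of two copies is modelled on \cite{DL}. Buchholz \cite{Bu} proposed the energy-momentum tensor as a tool for the particle problem. Lemma \ref{energy} is an Agmon estimate \cite{Ag}, and the induction in Section \ref{sec5} follows proofs of the Mourre estimate \cite{FH,ABG}.

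The result has limits. It does not cover the instantaneous potentials $V_{jl}(x_j-x_l)$ of \cite{SW}, which are not boost covariant, and we do not settle that $N$-body problem. The form factors make the vertices non-local, so we do not construct a local field theory. For $d\ge2$ we neither assume nor claim rotation invariance.

\subsection{Problems}

Let $P=(K^+-H,K^\perp)$ be the spatial momentum and $M=(H^2-|P|^2)^{1/2}$ the mass operator. Let $\Hi_1$ be the closed span of the eigenvectors of $M$ orthogonal to $\vac$. Its vectors are the stable particles, elementary or composite. Their masses may be embedded in the continuum or lie at thresholds. AC is the statement that every solution of \eqref{SE} is asymptotically a superposition of products of freely moving stable particles.

The product is defined as follows. If $A,A'$ are polynomials in creation operators, then $A\vac\vee A'\vac=AA'\vac$. This product is bounded on vectors with a bounded number of particles.

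On $\vac^\perp$ we call $\sv=P/K^+$ the velocity. Vectors $\phi_1,\dots,\phi_n\in\Hi_1$ of bounded energy form a \emph{separated family} if their spectral supports for $\sv^1$ lie in disjoint compact intervals. Throughout, $\psi(t)=e^{-itH}\psi$.

\subsection{Preliminaries, assumptions and results}

Let $\mathcal D=\bigcup_\Lambda\Ran 1(H_0\le\Lambda)$ and $\bo(k)=1+\omega_1(k)$. The function $\bo$ is comparable to each $\omega_\sigma$.

\begin{assumption}[Short range]\label{A1}
$V$ is symmetric and is a finite sum of vertices \eqref{vertex} with $r,r'\ge1$ and $r+r'\le6$. Each $v$ is smooth on the manifold $\{\sum k_i=\sum k_j'\}\subset X^{r+r'}$, is $G$-invariant, and has support compact modulo $G$.
\end{assumption}

It follows that the values of $\bo$ at any two legs of a vertex have ratio at most some constant $\varrho$. Replace the entries of $v$ by their moduli, and regard the kernel in \eqref{vertex} as an operator $\mathfrak h^{\otimes r'}\to\mathfrak h^{\otimes r}$. Its product with $K^+$ is $G$-invariant and bounded. We write $\tn V$ for the sum of the norms of these products.

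\begin{assumption}[Stability]\label{A2}
$H_0+V\ge\frac12H_0$ on $\mathcal D$.
\end{assumption}

\begin{assumption}[Smallness relative to the masses]\label{A3}
$\tn V\le\varepsilon_0$, where $\varepsilon_0>0$ is the constant fixed after Lemma \ref{energy}. It depends only on $d$, $\varrho$ and the masses.
\end{assumption}

\begin{remark}
If $V_1$ satisfies Assumption \ref{A1} and $V_1\ge-CH_0$, then $\lambda V_1$ satisfies all three assumptions for small $\lambda>0$. This covers the second example above. The bound $\varepsilon_0$ depends neither on the energy nor on the derivatives of $v$. Assumption \ref{A3} is used only in Lemma \ref{energy}.
\end{remark}

\begin{theorem}\label{main}
Under Assumptions \ref{A1}--\ref{A3}, $H$ is essentially self-adjoint on $\mathcal D$. There are unique unitary operators $\Omega^\pm:\Gamma(\Hi_1)\to\F$ which map the vacuum to the vacuum and satisfy, for every separated family,
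\begin{equation}\label{AC}
\lim_{L\to\infty}\limsup_{t\to\pm\infty}\Big\|e^{-itH}\Omega^\pm a^*(\phi_1)\cdots a^*(\phi_n)\vac-\bigvee_{j=1}^n1(N\le L)\phi_j(t)\Big\|=0 .
\end{equation}
They intertwine $\dG(H|_{\Hi_1})$ and $\dG(P|_{\Hi_1})$ with $H$ and $P$. In particular, the scattering operator $\Omega^{+*}\Omega^-$ is unitary and $M$ has no singular continuous spectrum.
\end{theorem}

The cut-off $L$ is needed only because $\vee$ is unbounded. For $d=1$, the operators $H$, $P$ and the boosts generate a unitary representation of the Poincar\'e group.

We regard $\F$ as a subspace of the Fock space over $L^2(\R^d;\mathbb C^\nu)$. The positions $x=i\nabla_k$ of the particles then have a joint distribution in every state. By a neighborhood of $Y\subset\R^d$ we always mean a set containing all points within some fixed positive distance of $Y$.

\begin{definition}
$\cL(Y)$ is the set of $\psi\in\F$ such that, for every neighborhood $Y'$ of $Y$, the probability in $\psi(t)$ of a particle with $x/t\notin Y'$ tends to zero as $t\to\infty$.

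A closed subspace $\cC\subset\Ran1(0<H\le E)$ which reduces $(H,K)$ is \emph{co-moving} if every $\psi\in\cC$ whose velocity is supported in a closed box $Y$ belongs to $\cL(Y)$.
\end{definition}

Each $\cL(Y)$ is a closed subspace invariant under $e^{-isH}$ and $e^{iz\cdot K}$. It therefore reduces $(H,K)$. Put $m_0=\frac12\min m_\sigma$, so that $H\ge m_0$ on $\vac^\perp$. The theorem rests on three propositions.

\begin{proposition}\label{P1}
There is a unique isometry $\Omega^+$ which preserves the vacuum and satisfies \eqref{AC}. It has the intertwining property.
\end{proposition}

Write $\cS=\Ran\Omega^+$.

\begin{proposition}\label{P2}
If $\Ran1(H\le E-m_0)\subset\cS$, then $\cS^\perp\cap\Ran1(H\le E)$ is co-moving.
\end{proposition}

\begin{proposition}\label{P3}
Every co-moving subspace is contained in $\Hi_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Essential self-adjointness is part of Lemma \ref{energy}. For $E<m_0$ the space $\Ran1(H\le E)$ is spanned by $\vac\in\cS$. Suppose $\Ran1(H\le E-m_0)\subset\cS$. By Propositions \ref{P2} and \ref{P3}, the space $\cS^\perp\cap\Ran1(H\le E)$ lies in $\Hi_1\subset\cS$, so it is zero. Since $\cS$ reduces $H$, induction gives $\cS=\F$.

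Complex conjugation reverses time and replaces $v$ by $\bar v$, which gives $\Omega^-$. On the sectors of $\Gamma(\Hi_1)$ with at least two particles the mass spectrum is absolutely continuous, by the argument for \eqref{noatoms} below.
\end{proof}

\section{Basic dynamics}

\subsection{Self-adjointness and energy bounds}

Put $\sW=1+H_0$ and $\Pi_\Lambda=1(\sW\le\Lambda)$. A vector in $\Ran\Pi_\Lambda$ has at most $C\Lambda$ particles. Their momenta lie in the compact set $\{\bo\le C\Lambda\}$, on which $k^+\ge1/(C\Lambda)$. Hence $\|V\Pi_\Lambda\|\le C\Lambda^4$, and $H$ is $\sW^5$-bounded on $\mathcal D$.

\begin{lemma}\label{energy}
Let $s\ge5$ be an integer. There is $\varepsilon_0>0$, depending only on $s$, $\varrho$ and the masses, with the following property. If Assumptions \ref{A1} and \ref{A2} hold and $\tn V\le\varepsilon_0$, then $H$ is essentially self-adjoint on $\mathcal D$, and $\sW^s1(H\le E)$ is bounded for every $E$.
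\end{lemma}

\begin{proof}
For the moment let $H$ be the Friedrichs extension, with form $\mathfrak q$. Let $F>0$ be a bounded function on $[1,\infty)$ with $|uF'(u)|\le2sF(u)$. We also write $F$ for $F(\sW)$.

Consider the part of a vertex where $\bo(k_1)\in[2^n,2^{n+1})$. It changes $\sW$ from $u'$ to $u$, where $|u-u'|\le C2^n$ and $C^{-1}\le u/u'\le C$. Hence
\[
|F(u)-F(u')|^2\le C_s4^n\frac{F(u)F(u')}{uu'}.
\]
The modulus of its kernel has norm at most $C2^n\tn V$. It involves only particles with $\bo\in[2^n/\varrho,2^{n+1}\varrho]$; let $N_n$ count them. We have $2^nN_n\le C\sW$ and $\sum_n2^nN_n\le CH_0$. Since $r+r'\le6$,
\begin{equation}\label{double}
|\la\psi,[F,[F,V]]\psi\ra|\le C_s\tn V\sum_n8^n\la F\psi,N_n^3\sW^{-2}F\psi\ra\le C_s'\tn V\,\|H_0^{1/2}F\psi\|^2 .
\end{equation}
On $\mathcal D$ we have the identity
\begin{equation}\label{IMS}
\mathfrak q(F\psi)=\operatorname{Re}\mathfrak q(F^2\psi,\psi)-\tfrac12\la\psi,[F,[F,V]]\psi\ra .
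\end{equation}
The function $(2\sup F^2-F^2)^{1/2}$ satisfies the same condition as $F$. Adding \eqref{IMS} for these two functions gives $\mathfrak q(F\psi)\le C\mathfrak q(\psi)$. So $F$ is bounded on the form domain, and \eqref{IMS} extends to it.

Choose $\varepsilon_0$ with $C_s'\varepsilon_0\le\frac12$. For $\psi\in\Ran1(H\le E)$, stability, \eqref{double} and \eqref{IMS} give
\[
\tfrac14\|H_0^{1/2}F\psi\|^2\le\|F\psi\|\,\|FH\psi\| .
\]
Take $F(u)=u^{s'}(1+u/\Lambda)^{-s'}$ with $0\le s'\le s$ and let $\Lambda\to\infty$. If $\sW^{s'}1(H\le E)$ is bounded, then so is $\sW^{s'+1/2}1(H\le E)$. This proves the bound by induction. Vectors of bounded energy thus lie in $D(\sW^5)$, hence in the domain of the closure of $H|_{\mathcal D}$. So $\mathcal D$ is a core.
\end{proof}

\noindent\textbf{Conventions.} The letter $c$ denotes exponents which depend only on $d$. Finitely many of them occur. We fix $s=s(d)$ much larger than all of them, and this fixes $\varepsilon_0$. Constants $C$ may depend on $V$, on an energy bound $E$ and on fixed auxiliary functions, but not on the parameters $\Lambda,R,t\ge1$. A vector has \emph{low energy} if it lies in $\Ran1(H\le E+1)$ and has norm at most $C$. For such vectors
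\begin{equation}\label{tail}
\|\sW^c(1-\Pi_\Lambda)\psi\|\le C\Lambda^{c-s}.
\end{equation}

\subsection{The fiber Hilbert space}

The domain $\mathcal D$ is invariant under $e^{iz\cdot K}$ and under the unitary action $U_g$ of $G$. So $H$ commutes with $K$. Stability gives $|K|\le CH$. For $g=(\lambda,b)$ we have $U_g^*VU_g=\lambda^{-1}V$, and therefore
\[
U_g^*(2H-K^+)U_g=\lambda^{-1}\big(2H-K^++2b\cdot K^\perp+|b|^2K^+\big).
\]
Consequently $M^2=K^+(2H-K^+)-|K^\perp|^2$ is $G$-invariant. The generators of $G$ are $B^l=\dG(\sqrt{k^+}x^l\sqrt{k^+})$, and differentiation gives
\begin{equation}\label{boost}
i[H,B^l]=P^l,\qquad l=1,\dots,d,
\end{equation}
on finite-particle vectors with wave functions in $C_c^\infty$.

The variables $k_j^+/K^+$ and $k_j^\perp-k_j^+K^\perp/K^+$ are $G$-invariant. They give a factorization
\[
\vac^\perp=L^2(X)\otimes\Hint .
\]
Here $K$ and $B$ act on the first factor, while $M$ and the free mass operator $M_0$ act on the second. Since $H=\frac12(K^++(M^2+|K^\perp|^2)/K^+)\ge m_0$ for all values of $K$, we get $M\ge m_0$. In particular $\sv$ is bounded on $\Ran1(0<H\le E)$, and $H$ and each $\sv^l$ have continuous spectrum on $\vac^\perp$.

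We also use the \emph{doubled system} on $\F\otimes\F=\Gamma(\mathfrak h\oplus\mathfrak h)$, with Hamiltonian $H\otimes1+1\otimes H$. It is of the same type, and it satisfies the conclusion of Lemma \ref{energy}. We keep the same letters for its observables, which are the sums over the two copies. For fixed masses and fixed momentum of the second copy, the total mass squared is a non-constant analytic function of the momentum of the first copy. Therefore
\begin{equation}\label{noatoms}
\text{the total mass has no eigenvalues on }\vac^\perp\otimes\vac^\perp .
\end{equation}

\subsection{Densities and conservation laws}

A \emph{test function} is a smooth function on $\R^d$ which is bounded together with all its derivatives. We write $T_R=\cO(R^{-a})$ if $T_R$ and $T_R^*$ map $\Ran\Pi_\Lambda$ into $\Ran\Pi_{C\Lambda}$ with norm at most $C\Lambda^cR^{-a}$, for all $\Lambda,R\ge1$. Such bounds multiply. By Lemma \ref{energy}, they imply $\|T_R\psi\|\le CR^{-a}$ for $\psi$ of low energy. The plain symbol $O$ refers to norms.

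For $Y\subset\R^d$ put $\|\psi\|_Y=\|\dG(1_Y(x/R))^{1/2}\psi\|$. An $\cO(1)$ family $T$ is \emph{carried by} $Y$ if, for each neighborhood $Y'$ of $Y$,
\begin{equation}\label{carried}
|\la\phi,T\psi\ra|\le C\Lambda^c\big(\|\phi\|_{Y'}\|\psi\|_{Y'}+R^{-3}\|\phi\|\|\psi\|\big),\qquad\phi,\psi\in\Ran\Pi_\Lambda .
\end{equation}

Let $1=\sum_n\zeta_n(k)^2$ be a smooth partition of unity, dyadic in $\bo$. For a test function $f$ put
\[
f^R=\sum_n\zeta_n\,f(x/R)\,\zeta_n,\qquad\mu_R(f)=\dG\big(\sqrt{k^+}f^R\sqrt{k^+}\big).
\]
The map $f\mapsto f^R$ preserves order and $1^R=1$. The commutator of $f(x/R)$ with a function in $C_c^\infty$ of $k$ is $O(R^{-1})$. So, on one-particle vectors with $\bo\le\Lambda$,
\begin{equation}\label{onebody}
f^R=f(x/R)+O(\Lambda^cR^{-1}),\qquad[(k^+)^{\pm1/2},f^R]=O(\Lambda^cR^{-1}).
\end{equation}
By \eqref{onebody} and \eqref{tail}, contractions such as $\Gamma(f^R)$ act on low-energy vectors as multiplication operators in position space, up to $o(1)$ as $R\to\infty$. We use this freely.

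A \emph{density} is a finite sum of terms
\[
W=\int w(k;k')\,a^*(k_1)\cdots a^*(k_r)\,a(k_1')\cdots a(k_{r'}')\,dk\,dk',\qquad r,r'\ge1 .
\]
The kernel $w$ is smooth on $X^{r+r'}$. On its support the values of $\bo$ at all legs have bounded ratios, and each derivative of $w$ is bounded by a power of $\bo$. We put
\[
W(z)=e^{-iz\cdot K}We^{iz\cdot K},\qquad W_R(f)=\int f(z/R)W(z)\,dz,\qquad W^\tot=W_R(1).
\]
With $\Delta=\sum k_i-\sum k_j'$, the kernel of $W(z)$ is $e^{-iz\cdot\Delta}w$, and that of $W^\tot$ is $(2\pi)^d\delta(\Delta)w$.

The operator $\mu_R(f)$ comes from the density $\mu$ with kernel $(2\pi)^{-d}\sqrt{k^+k'^+}\sum_n\zeta_n(k)\zeta_n(k')$. We have $\mu^\tot=K^+$ and $\int z\,\mu(z)\,dz=B$. In the same way $H_0$ and $K^\perp$ are totals of densities.

So is $V$. Evaluate its kernel at $k_1-\Delta$ in place of $k_1$, and multiply by a smooth cut-off to the region
\begin{equation}\label{near}
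|\Delta|\le\epsilon\,\bo(k_1')^{-2}
\end{equation}
with $\epsilon$ small. Since $|\nabla\bo|\le C\bo^2$, the energies of the legs stay comparable. The bounds on derivatives follow from $G$-invariance, with exponents independent of $v$.

\begin{lemma}\label{dens}
Let $W,W'$ be densities and $f,g$ test functions.
\begin{itemize}
\item[(a)] $W_R(f)=\cO(1)$, with a constant proportional to $\sup|f|$, and $W_R(f)$ is carried by $\supp f$.
\item[(b)] If $W^\tot=0$, then $W(z)=-\sum_l\partial_lJ^l(z)$ for some densities $J^l$.
\item[(c)] $[W^\tot,W']$ is a density. If $[W^\tot,W'^{\,\tot}]=0$, then $[W_R(f),W'_R(g)]=\cO(R^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $\Ran\Pi_\Lambda$ we may cut off all variables of $w$ smoothly at $\bo\le C\Lambda$. The kernel is then in $C_c^\infty$, with derivatives $O(\Lambda^c)$. In position space it decays rapidly in every variable. Hence
\begin{equation}\label{local}
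|\la\phi,W(z)\psi\ra|\le C\Lambda^c\,n_\phi(z)n_\psi(z),\qquad n_\psi(z)^2=\la\psi,\dG(\la x-z\ra^{-d-6})\psi\ra .
\end{equation}
Now integrate in $z$, using $\int_{RY}\la x-z\ra^{-d-6}dz\le C(1_{Y'}(x/R)+R^{-6})$.

(b) The symmetrized kernels vanish on $\Delta=0$, and we must write $w=i\Delta\cdot w'$. Split $w$ with a cut-off to the region \eqref{near}. Inside it use
\[
w=\Delta\cdot\int_0^1(\nabla_{k_1}w)(k_1-u\Delta,\dots)\,du .
\]
Outside it use $w=\Delta\cdot\Delta w/|\Delta|^2$. Both quotients are kernels of densities.

(c) By Wick's theorem, $C_z=[W(z),W']$ is a sum of terms with at least one contraction. The contracted momenta $q$ range over a compact set and carry a factor $e^{\pm iz\cdot\sum q}$. Integration by parts in $q$ shows that $C_z$ is a density whose bounds decay faster than any power of $|z|$. So $\bar C=\int C_z\,dz=[W^\tot,W']$ is a density. By (a),
\[
[W_R(f),W'_R(g)]=\iint f\Big(\frac{z+z'}R\Big)g\Big(\frac{z'}R\Big)C_z(z')\,dz\,dz'=\bar C_R(fg)+\cO(R^{-1}).
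\]
If the totals commute, then $\bar C^\tot=0$. By (b) and integration by parts, $\bar C_R(fg)=\cO(R^{-1})$.
\end{proof}

Since $[H,K^+]=0$, parts (b) and (c) give symmetric densities $j^l$ with $i[H,\mu(z)]=-\operatorname{div}j(z)$. Multiply this by $z^l$ and integrate. By \eqref{boost}, $(j^l)^\tot=P^l$. This total commutes with $H$, so there are symmetric densities $\tau^{lm}$ with $i[H,j^l(z)]=-\sum_m\partial_m\tau^{lm}(z)$.

Take $R=t$, let $\bD=\partial_t+i[H,\cdot\,]$, and write $y$ for the argument of test functions. If $y\cdot\nabla f$ is also a test function, the two conservation laws read
\begin{equation}\label{cons}
t\bD\mu_t(f)=j_t(\nabla f)-\mu_t(y\cdot\nabla f),\qquad t\bD j^l_t(f)=\tau^l_t(\nabla f)-j^l_t(y\cdot\nabla f).
\end{equation}
Here $j_t(\nabla f)=\sum_mj^m_t(\partial_mf)$, and similarly for $\tau^l$. The subscript $R$ or $t$ is often omitted.

\begin{lemma}\label{small}
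Let $T$ be carried by $Y$. Let $\theta\ge0$ be a test function with $\theta\ge1$ on a neighborhood $Y'$ of $Y$. Suppose $\phi,\psi$ have low energy and $\|\mu_R(\theta)\phi\|+\|\mu_R(\theta)\psi\|+R^{-1}\le\epsilon\le1$. Then
\[
\|\psi\|_{Y'}+\|T\psi\|\le C\epsilon^{3/4},\qquad|\la\phi,T\psi\ra|\le C\epsilon^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $b=\sqrt{k^+}\theta^R\sqrt{k^+}\ge0$. By \eqref{onebody}, a one-particle vector $h$ with $\bo\le C\Lambda$ satisfies
\[
\|1_{Y'}(x/R)h\|\le\|\theta(x/R)h\|\le C\Lambda\|bh\|+C\Lambda^cR^{-1}\|h\| .
\]
Since $\dG(b^2)\le\dG(b)^2$, this and \eqref{tail} give $\|\psi\|_{Y'}\le C\Lambda^c\epsilon+C\Lambda^{c-s}$. The same holds for $\phi$. Now apply \eqref{carried} to $\Pi_\Lambda\phi$ and $\Pi_\Lambda\psi$. To bound $\|T\psi\|$, test $T\Pi_\Lambda\psi$ against all unit vectors in $\Ran\Pi_{C\Lambda}$. Choose $\Lambda=\epsilon^{-1/(8c)}$, with $c$ larger than the exponents that occur. For $s\ge17c$ we have $\Lambda^{c-s}\le\epsilon^2$, and the claims follow.
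\end{proof}

By \eqref{carried} and \eqref{tail}, $T\psi\to0$ whenever $\|\psi\|_{Y'}\to0$ along low-energy vectors. Together with Lemma \ref{dens}(a) this gives, for $\psi\in\cL(Y)$ of low energy,
\begin{equation}\label{LY}
\limsup_{t\to\infty}\|W_t(f)\psi(t)\|\le C\sup_Y|f|\,\|\psi\| .
\end{equation}

\subsection{Almost commuting observables}\label{calc}

Fix $E$. Let $\chi_0,\chi_1,\chi$ be smooth functions with values in $[0,1]$, supported in $(-1,E+1)$. We require $\chi_0=1$ on $[0,E]$, $\chi_1=1$ near $\supp\chi_0$, and $\chi=1$ near $\supp\chi_1$. The same letters denote these functions of $H$, and $\tilde T=\chi T\chi$.

Let $T,T'$ be of the form $\mu_R(f)$ or $j^l_R(f)$. By Lemma \ref{dens}(c), the commutators $[H,T]$, $[K,T]$ and $[T,T']$ are $\cO(R^{-1})$. Writing $\varphi\in C_c^\infty$ as a Fourier integral gives $[\varphi(H,K),T]\chi=O(R^{-1})$. It follows that $\tilde T\tilde T'=\chi^2TT'\chi^2+O(R^{-1})$. So the bounded operators $\tilde T$ commute up to $O(R^{-1})$ with each other, with $H$, with $K$ and with the cut-offs.

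For a finite tuple $A$ of such self-adjoint operators we use the Weyl calculus \cite{An},
\[
F(A)=(2\pi)^{-n}\int_{\R^n}\hat F(\xi)e^{i\xi\cdot A}d\xi .
\]
Let $\mathcal A$ be a compact convex set containing the joint numerical range of $A$.
\begin{itemize}
\item[(W1)] $F(A)=0$ if $F$ vanishes near $\mathcal A$. So $F(A)$ is defined for every smooth $F$. If $\ell$ is linear, then $(\rho\circ\ell)(A)=\rho(\ell(A))$.
\item[(W2)] $F(A)F'(A)=(FF')(A)+O(R^{-1})$, and $\|[T,F(A)]\|\le C\max_i\|[T,A_i]\|$.
\item[(W3)] If $R=t$ and $[t\bD A_i,A_j]=O(t^{-1})$, then $t\bD F(A)=\sum_i\partial_iF(A)\,t\bD A_i+O(t^{-1})$.
\item[(W4)] If $F\ge0$ near $\mathcal A$, then $F(A)\ge-CR^{-\epsilon}$ for some $\epsilon>0$.
\end{itemize}
Property (W1) follows from the Paley--Wiener theorem. Properties (W2) and (W3) follow from Duhamel's formula for $e^{i\xi\cdot A}$, with constants controlled by finitely many derivatives of the functions. For (W4), apply (W2) to the square of $(F+R^{-\epsilon})^{1/2}$.

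\section{Existence of channel wave operators and channel projections}

In Sections \ref{strips} and \ref{cuts} we work in the doubled system. On vectors $\psi\otimes\vac$, all operators there except the exchange $S$ restrict to the corresponding operators of the original system.

\subsection{Empty strips}\label{strips}

A bounded family $G_R$ with range in $\Ran1(H\le E+1)$ is a \emph{gap family} for $Y$ if $\mu_R(\theta_1)G_R=O(R^{-1})$ for some test function $\theta_1\ge0$ which is at least $1$ on a neighborhood of $Y$. This property survives multiplication from the right by bounded families. It also survives addition of $O(R^{-1})$ families with low-energy range.

The next lemma says that a region containing little $K^+$ contains no particles. The reason is that a particle with small $k^+$ has large energy.

\begin{lemma}\label{gap}
Let $\delta_0=\min m_\sigma^2/(8E+8)$. Let $\theta\ge0$ be a test function with $\theta\ge1$ on a neighborhood of $Y$, and let $\rho$ be smooth and supported in $(-\infty,\delta_0]$. Then $G=\rho(\tilde\mu(\theta))\chi_1$ is a gap family for $Y$.
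\end{lemma}

\begin{proof}
Choose test functions $0\le\theta_1\le\theta_2\le\min(\theta,1)$ with $\theta_1=1$ on a neighborhood of $Y$ and $(1-\theta_2)\theta_1=0$. For $\|\phi\|\le1$ put
\[
\Psi=\rho(\tilde\mu(\theta))\,\tilde\mu(\theta_1)\chi_1\phi .
\]
This vector has low energy. By Section \ref{calc},
\[
\Psi=\mu(\theta_1)G\phi+O(R^{-1}),\qquad\Psi=\chi\Psi+O(R^{-1}).
\]
The second relation and the support of $\rho$ give
\[
\la\Psi,\mu(\theta)\Psi\ra\le\delta_0\|\Psi\|^2+CR^{-1}\|\Psi\| .
\]
The first relation and \eqref{onebody} give $\Gamma(1-\theta_2^R)\Psi=O(R^{-1})$.

Apply the Schwarz inequality to $(k^+)^{-1/2}\theta_2^R(k^+)^{1/2}$ and use \eqref{onebody}. Since $0\le\theta_2^R\le1$, we obtain
\[
1-\Gamma(1-\theta_2^R)\le\dG(\theta_2^R)\le\frac{\delta_0}2\dG(1/k^+)+\frac1{2\delta_0}\mu(\theta)+\cO(R^{-1}).
\]
By stability, $\dG(1/k^+)\le4H/\min m_\sigma^2$. Taking expectations in $\Psi$ gives
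\[
\|\Psi\|^2\le\big(\tfrac14+\tfrac12\big)\|\Psi\|^2+CR^{-1}\|\Psi\| .
\]
Hence $\Psi=O(R^{-1})$.
\end{proof}

Now let $Y$ be a strip $\{|y^l-s|\le\eta'\}$. Let $\vartheta$ be a test function of $y^l$ with values in $[0,1]$, equal to $0$ to the left of $Y$ and to $1$ to the right. Let $\varsigma$ exchange the two summands of $\mathfrak h\oplus\mathfrak h$, and put
\[
u=1-\vartheta^R+\vartheta^R\varsigma,\qquad S=\Gamma(u).
\]
Then $S$ is a self-adjoint contraction of class $\cO(1)$. It exchanges the two copies of the system to the right of the strip.

\begin{lemma}\label{swap}
(a) Let $W$ be a density of the original system, summed over both copies. Then $[W_R(f),S]$ and $R\partial_RS$ are carried by $Y$.

(b) Let $G,G'$ be as in Lemma \ref{gap}. Then $SG$ commutes up to $O(R^{-1/2})$ with $H$, $K$, the cut-offs, and all $\tilde\mu(f)$ and $\tilde j^m(f)$. For $R=t$ we have $G'^*(t\bD S)G=O(t^{-1/2})$.
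\end{lemma}

\begin{proof}
(a) Let $\mathbf a^r:\Gamma(\mathfrak h\oplus\mathfrak h)\to(\mathfrak h\oplus\mathfrak h)^{\otimes r}\otimes\Gamma(\mathfrak h\oplus\mathfrak h)$ annihilate $r$ particles. Then $\mathbf a^rS=(u^{\otimes r}\otimes S)\mathbf a^r$. For a term of $W(z)$ with kernel $w_z$ this gives
\[
\la\phi,[W(z),S]\psi\ra=\big\la\mathbf a^r\phi,\big((w_zu^{\otimes r'}-u^{\otimes r}w_z)\otimes S\big)\mathbf a^{r'}\psi\big\ra .
\]
Cut off all momenta at $\bo\le C\Lambda$. Then $u$ is bounded by $C\Lambda^c$ on $L^2$ with any fixed polynomial weight centered at $z$. So $[W(z),S]$ obeys \eqref{local}.

Suppose $z/R$ lies outside a neighborhood of $Y$. Then $|\vartheta(x/R)-\vartheta(z/R)|\le C|x-z|^3R^{-3}$. So $u$ may be replaced by the constant matrix $1$ or $\varsigma$, with an error $O(\Lambda^cR^{-3})$ and the loss of three powers of the weight. These matrices commute with $w_z$. For such $z$ the bound \eqref{local} therefore gains a factor $R^{-3}$. Integration in $z$ gives \eqref{carried}.

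Finally, $R\partial_RS=\mathbf a^{1*}\big((y^l\vartheta')^R(1-\varsigma)\otimes S\big)\mathbf a^1$, and $y^l\vartheta'$ is supported in $Y$. The proof of Lemma \ref{dens}(a) applies to it.

(b) By (a) and Lemmas \ref{small} and \ref{gap},
\[
[W_R(f),S]G=O(R^{-3/4}),\qquad G'^*[H,S]G=O(R^{-3/2}),\qquad G'^*(R\partial_RS)G=O(R^{-3/2}).
\]
The last two bounds prove the final claim. The first bound, applied to $H$ and $K$, shows that $SG$ almost commutes with them, and hence with the cut-offs. In particular $\chi SG=SG+O(R^{-1/2})$. For $T=\mu(f)$ or $j^m(f)$ the operator $\chi T$ is bounded and $TG=G\tilde T+O(R^{-1})$. So, modulo $O(R^{-1/2})$,
\[
\tilde TSG=\chi TSG=\chi STG=SG\tilde T.\qedhere
\]
\end{proof}

\subsection{Channel projections}\label{cuts}

Fix a direction $l$ and an open interval $I$. We construct a cut inside $I$ which chooses its own position. The idea is that the function $s\mapsto\sum_jk_j^+(x^l_j/t-s)_+$ has a convex kink at each particle. Its difference with a parabola cannot attain its maximum at a kink.

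Let $\bar K$ bound $K^+$ on $\Ran1(H\le E+1)$. Put $\delta=\delta_0/16$, and choose $n$ with $(n-4)\delta\ge\bar K$. Choose points $s_i=s_0+i\eta$, $0\le i\le n$, with $[s_0-\eta,s_n+\eta]\subset I$.

Let $g$ be the convolution of $y_+$ with an even mollifier supported in $[-\eta/4,\eta/4]$. Put
\[
g_i=g(y^l-s_i),\qquad Y_i=\{|y^l-s_i|\le\eta/4\},\qquad\theta_i=\frac4\eta(g_{i-1}-2g_i+g_{i+1}).
\]
For $0<i<n$ we have $\theta_i\ge0$, and $\theta_i\ge1$ where $|y^l-s_i|\le\eta/2$. Let $S_i$ be the exchange operator with $\vartheta=\vartheta_i:=g_i'$. Define
\[
A_i=\tilde\mu(g_i-g_0),\qquad0\le i\le n .
\]
The joint numerical range of $A$ lies in
\[
\mathcal A=\{a:\ a_0=0,\ -\eta\bar K\le a_{i+1}-a_i\le0\}.
\]

Put $b_i=a_i-\frac12\delta\eta(i-n+2)^2$ and $\gamma=\delta\eta/4$. Call $i$ \emph{$\beta$-optimal} at $a$ if $b_i\ge\max_jb_j-\beta$. On $\mathcal A$, both $b_1-b_0$ and $b_{n-1}-b_n$ are at least $6\gamma$. So near $\mathcal A$ the indices $0$ and $n$ are not $4\gamma$-optimal. If $0<i<n$ is $4\gamma$-optimal, then
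\begin{equation}\label{opt}
\frac4\eta(a_{i-1}-2a_i+a_{i+1})\le\frac4\eta(\delta\eta+8\gamma)=12\delta .
\end{equation}
At $a=A$ the left side is $\tilde\mu(\theta_i)$.

Let $\rho=1$ on $(-\infty,13\delta]$, with support in $(-\infty,16\delta]$, and put $G_i=\rho(\tilde\mu(\theta_i))\chi_1$. Suppose $f$ is supported where $i$ is $4\gamma$-optimal. By \eqref{opt} and (W2),
\begin{equation}\label{fG}
f(A)\chi_0=G_if(A)\chi_0+O(R^{-1}),\qquad\rho'(\tilde\mu(\theta_i))f(A)=O(R^{-1}).
\end{equation}
By Lemma \ref{gap}, $f(A)\chi_0$ is then a gap family for every strip around $s_i$ of half-width less than $\eta/2$.

Let $\varphi$ be a smooth probability density which is positive exactly on $(-1,1)$. Define the smoothed maximum
\[
F_\gamma(a)=\int\max_i(b_i+\gamma\xi_i)\prod_j\varphi(\xi_j)\,d\xi .
\]
We have $\sum_i\partial_iF_\gamma=1$. A derivative $\partial_{i_1}\cdots\partial_{i_r}F_\gamma$ vanishes unless all its indices are $2\gamma$-optimal. Let $\varphi_\gamma$ and $\Phi_\gamma$ be the density and the distribution function of $\gamma\xi_i$. For $i\ne j$,
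\[
-\partial_i\partial_jF_\gamma(a)=\int\varphi_\gamma(u-b_i)\varphi_\gamma(u-b_j)\prod_{m\ne i,j}\Phi_\gamma(u-b_m)\,du\ge0 .
\]
This is strictly positive if $\min(b_i,b_j)>\max_mb_m-2\gamma$.

The approximate channel projections are
\[
w_i=\partial_iF_\gamma(A),\qquad0<i<n .
\]
By (W1) they are self-adjoint and their sum is $1$.

\begin{proposition}\label{DS}
Take $R=t$. For $0<i<n$, the strong limit
\[
\cX_i=\lim_{t\to\infty}e^{itH}S_iw_ie^{-itH}
\]
exists on $\Ran1(H\le E)$ and commutes with $H$ and $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: the derivative.} Put
\[
Z_i=\tilde j^l(g_i')+\tilde\mu(g_i-y^lg_i'),\qquad U_i=Z_i-A_i,\qquad U_{ij}=U_i-U_j .
\]
By \eqref{cons},
\[
t\bD A_i=U_i-U_0,\qquad t\bD Z_i=\tilde T_i,\qquad T_i=\tau^{ll}(g_i'')-2j^l(y^lg_i'')+\mu\big((y^l)^2g_i''\big).
\]
The family $T_i$ is carried by $Y_i$.

Let $F$ be $F_{2\gamma}$ or one of the functions $\partial_mF_\gamma$, and put $\Theta_F=F(A)+\sum_i\partial_iF(A)U_i$. The Hessian of $F$ is symmetric and has zero row sums. So (W3) gives
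\[
t\bD\Theta_F=\sum_{i,j}\partial_i\partial_jF(A)U_jU_i+\sum_i\partial_iF(A)\tilde T_i+O(t^{-1}).
\]
For $i=0,n$ we have $\partial_iF(A)=0$. For the other $i$, the family $\partial_iF(A)\chi_0$ is a gap family for $Y_i$. By Lemma \ref{small}, $\chi_0\partial_iF(A)\tilde T_i=O(t^{-1/2})$. Using the zero row sums again,
\begin{equation}\label{der}
t\bD(\chi_0\Theta_F\chi_0)=-\sum_{i<j}\chi_0U_{ij}\,\partial_i\partial_jF(A)\,U_{ij}\chi_0+O(t^{-1/2}).
\end{equation}

\emph{Step 2: the propagation estimate.} Choose smooth real functions $\kappa_{ij}$ which equal $1$ where both $i$ and $j$ are $2\gamma$-optimal, and are supported where both are $3\gamma$-optimal. Near $\mathcal A$ we have $-\partial_i\partial_jF_{2\gamma}\ge C^{-1}\kappa_{ij}^2$. The family $\Theta_F$ is bounded. So \eqref{der} with $F=F_{2\gamma}$, together with (W2) and (W4), gives
\begin{equation}\label{prop}
\int_1^\infty\|\kappa_{ij}(A)U_{ij}\chi_0\psi(t)\|^2\frac{dt}t\le C\|\psi\|^2
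\end{equation}
for all $\psi$.

\emph{Step 3: convergence.} Fix $i$. Put $F=\partial_iF_\gamma$ and $\Sigma=G_i^*S_iG_i$. By Lemma \ref{swap}(b), $\Sigma$ commutes up to $O(t^{-1/2})$ with $\chi_0$, $A$ and the $U_j$.

Let $f$ be supported where $i$ is $2\gamma$-optimal. We claim that
\begin{equation}\label{DSigma}
(t\bD\Sigma)f(A)=O(t^{-1/2}).
\end{equation}
The term containing $\bD S_i$ is bounded by Lemma \ref{swap}(b). By (W3), the terms containing $\bD G_i$ or $\bD G_i^*$ have a factor $\rho'(\tilde\mu(\theta_i))$, up to $O(t^{-1})$. We commute $f(A)$ to this factor and use \eqref{fG}.

Every term of $\Theta_F$ begins with such an $f(A)$. Also $\partial_j\partial_mF=\kappa_{jm}^2\partial_j\partial_mF$. So by \eqref{der} the family $Q(t)=\chi_0\Sigma\Theta_F\chi_0$ satisfies
\[
t\bD Q=\sum_{j<m}\big(\kappa_{jm}(A)U_{jm}\chi_0\big)^*\,O(1)\,\big(\kappa_{jm}(A)U_{jm}\chi_0\big)+O(t^{-1/2}).
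\]
By \eqref{prop} and the Schwarz inequality, $e^{itH}Q(t)e^{-itH}$ converges strongly.

Since $\sum_j\partial_jF=0$, (W3) and \eqref{DSigma} give
\[
\bD(t\,\chi_0\Sigma w_i\chi_0)=Q(t)+O(t^{-1/2}).
\]
Thus $e^{itH}\chi_0\Sigma w_i\chi_0e^{-itH}$ is, up to $o(1)$, the time average of a strongly convergent family. So it converges. On $\Ran1(H\le E)$ we have $\chi_0\Sigma w_i\chi_0=S_iw_i+o(1)$, by \eqref{fG} and Lemma \ref{swap}(b). That lemma also shows that the limit commutes with $H$ and $K$.
\end{proof}

\subsection{One-particle states}

We return to the original system, and write $\la T\ra_t=\la\psi(t),T\psi(t)\ra$.

\begin{lemma}\label{drift}
If $\psi\in\cL(\{y^l\ge\alpha\})$ is orthogonal to $\vac$, then $\psi\in\Ran1(\sv^l\ge\alpha)$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
The space $\cL$ reduces $(H,K)$. So it suffices to prove $\la P^l-\alpha K^+\ra_0\ge0$ for its low-energy vectors. For fixed $R$,
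\[
\frac d{dt}\la\mu_R(f)\ra_t=R^{-1}\la j_R(\nabla f)\ra_t .
\]
Take $R=LT$ with $L\ge|\alpha|$ fixed and $T\to\infty$. If $f(0)=0$, then $\la\mu_R(f)\ra_0\to0$.

First let $f_0\ge0$ vanish near $y^l=0$ and equal $1$ for $|y^l|\ge\frac12$. Then $\la\mu_R(f_0)\ra_t\le C/L+o(1)$ for $0\le t\le T$. Moreover $\|\mu_R(f_0)\psi(t)\|^2\le C\la\mu_R(f_0)\ra_t^{1/2}$.

Next let $f_1$ be a non-decreasing test function of $y^l$ with $f_1=y^l$ on $[-1,1]$. Apply Lemma \ref{small} to $j^l_R(1-f_1')$, with $\theta=f_0$. This gives
\[
\la\mu_R(Lf_1)\ra_T=\frac1T\int_0^T\la j_R^l(f_1')\ra_t\,dt+o(1)=\la P^l\ra_0+O(L^{-3/16})+o(1).
\]
The left side is $\la\mu_T(Lf_1(\cdot/L))\ra_T$, and $Lf_1(y/L)\ge\alpha$ for $y^l\ge\alpha$. By \eqref{LY} it is at least $\alpha\la K^+\ra_0-o(1)$. Now let $L\to\infty$.
\end{proof}

\begin{lemma}\label{crit}
Let $\cC\subset\Ran1(0<H\le E)$ be closed and reduce $(H,K)$. Suppose that for all $l$, $I$, $i$ and $\psi\in\cC$, the vector $\cX_i(\psi\otimes\vac)$ has no component in $\vac^\perp\otimes\vac^\perp$. Then $\cC$ is co-moving.
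\end{lemma}

\begin{proof}
Let $I=(\alpha,\beta)$, and write $\cX_i(\psi\otimes\vac)=\phi_i^L\otimes\vac+\vac\otimes\phi_i^R$. Comparing components, we find
\[
\phi_i^L(t)=\Gamma(1-\vartheta_i^t)w_i\psi(t)+o(1),\qquad\phi_i^R(t)=\Gamma(\vartheta_i^t)w_i\psi(t)+o(1).
\]
So $\phi_i^L\in\cL(\{y^l\le\beta\})$ and $\phi_i^R\in\cL(\{y^l\ge\alpha\})$. Both are orthogonal to $\vac$.

Let $J(\xi\otimes\xi')=\xi\vee\xi'$. This map is bounded on $\{N\le L\}$, and $JS_i(\xi\otimes\vac)=\xi$. Low-energy vectors have uniformly small tails in $N$. Hence $w_i\psi(t)=\phi_i^L(t)+\phi_i^R(t)+o(1)$. Summing over $i$ gives $\psi=\sum_i(\phi_i^L+\phi_i^R)$.

Now suppose $\psi\in\Ran1(\sv^l\le\alpha')$ with $\alpha'<\alpha$. By Lemma \ref{drift}, this spectral projection annihilates each $\phi_i^R$. So $\psi\in\cL(\{y^l\le\beta\})$, and $\beta$ may be arbitrarily close to $\alpha'$. The other faces of a box are treated in the same way.
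\end{proof}

\begin{lemma}\label{one}
$\Hi_1\cap\Ran1(H\le E)$ is co-moving. For $\phi$ in this space and every test function $f$,
\[
\mu_t(f)\phi(t)-K^+f(\sv)\phi(t)\to0 .
\]
\end{lemma}

\begin{proof}
Each $\cX_i$ commutes with the total mass. By \eqref{noatoms}, Lemma \ref{crit} applies.

For the second claim take a finite smooth partition $\sum_a\varphi_a(H,K)^2=1$ near the spectral support of $\phi$, such that $\sv$ varies by at most $\epsilon$ on each piece. By Section \ref{calc}, $\mu_t(f)$ commutes with each $\varphi_a$ up to $o(1)$ on low-energy vectors. By \eqref{LY},
\[
\limsup_{t\to\infty}\|(\mu_t(f)-K^+f(\sv))\varphi_a\phi(t)\|\le C\epsilon\|\varphi_a\phi\| .
\]
Sum the squares over $a$, and let $\epsilon\to0$.
\end{proof}

\subsection{Channel wave operators}

\begin{proof}[Proof of Proposition \ref{P1}]
For a separated family put $\Xi_L(t)=\bigvee_j1(N\le L)\phi_j(t)$. By Lemma \ref{one}, the particles of the $j$th factor lie asymptotically in the strip given by the velocity interval of $\phi_j$.

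We show by induction on $n$ that there is $\xi\in\F$ with
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\|\xi(t)-\Xi_L(t)\|=0 .
\]
Such a $\xi$ is unique and is multilinear in the $\phi_j$. Shifting $t$ and translating in space show that it has the intertwining property. In particular it has bounded energy. For $n=1$ take $\xi=\phi_1$.

Order the velocity intervals from left to right, and let $\xi'$ be the vector belonging to $\phi_1,\dots,\phi_{n-1}$. Apply Section \ref{cuts} with $l=1$, with $E$ large, and with the closure of $I$ lying strictly between the last two intervals. Put $\Psi=\xi'\otimes\phi_n$.

Let $\theta$ be supported in $\{y^1\in I\}$ and equal to $1$ on a neighborhood of $\bigcup_iY_i$ and of the strips between them. Then $\mu(\theta)\Psi(t)\to0$ by \eqref{LY}. The same holds for $w_i\Psi(t)$, since $w_i$ almost commutes with $\tilde\mu(\theta)$. By Lemma \ref{small}, this whole region is asymptotically empty in $w_i\Psi(t)$. On such vectors all the $S_i$ agree. So
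\[
\sum_i\cX_i\Psi=\lim_{t\to\infty}e^{itH}S_1\Psi(t).
\]
The contraction $S_1$ moves the particles of $\phi_n(t)$ to the first copy and leaves those of $\xi'(t)$ there. Hence $S_1\Psi(t)-\Xi_L(t)\otimes\vac\to0$ as $t\to\infty$ and then $L\to\infty$. The limit thus has the form $\xi\otimes\vac$, and $\xi$ is the required vector.

The product $\vee$ is isometric on tensor products of Fock spaces over disjoint regions. So $\|\xi\|=\prod_j\|\phi_j\|$. Consider two families whose velocity intervals are pairwise equal or disjoint. If they use the same intervals, the scalar product of their vectors is $\prod_j\la\phi_j,\phi_j'\ra$. Otherwise it is zero, because one of them occupies a strip which the other leaves empty. In both cases this is the scalar product in $\Gamma(\Hi_1)$.

Two arbitrary families reduce to this case. Cut the velocity axis at finitely many points and remove small intervals around them. The error is small by the norm identity, since $\sv^1$ has continuous spectrum. For the same reason, the products of separated families are total in $\Gamma(\Hi_1)$. So $a^*(\phi_1)\cdots a^*(\phi_n)\vac\mapsto\xi$ extends to an isometry.
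\end{proof}

\section{Proof of Proposition \ref{P2}}

We first show that the channel projections preserve the scattering states.

\begin{lemma}\label{preserve}
If $\xi\in\cS\cap\Ran1(H\le E)$, then $e^{itH}w_ie^{-itH}\xi$ converges to a vector of $\cS$.
\end{lemma}

\begin{proof}
Let $\xi$ belong to a separated family. The operator $\mu_t(f)$ commutes with $N$ and is a derivation of $\vee$. Also $\chi\mu_t(f)$ is uniformly bounded. So \eqref{AC} and Lemma \ref{one} give
\[
e^{itH}\tilde\mu_t(f)e^{-itH}\xi\to\Omega^+\dG\big(K^+f(\sv)|_{\Hi_1}\big)\Omega^{+*}\xi .
\]
By density this holds on all of $\cS\cap\Ran1(H\le E)$, and the limit preserves this space. The same is then true for polynomials in $A$, for $e^{i\zeta\cdot A}$ with $\zeta\in\R^{n+1}$, and for $w_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\psi\in\cS^\perp\cap\Ran1(H\le E)$ and $\Phi=\cX_i(\psi\otimes\vac)$. The total energy of $\Phi$ is at most $E$. In its component in $\vac^\perp\otimes\vac^\perp$, each copy therefore has energy at most $E-m_0$. By hypothesis this component lies in $\cS\otimes\cS$. In view of Lemma \ref{crit}, it suffices to prove $\Phi\perp\cS\otimes\cS$.

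It is enough to test against vectors $\Psi=\xi\otimes\xi'$ of total energy at most $E$ of the following kind. The stable particles of $\xi$ and $\xi'$ together form a separated family. For each of them, the support of $\sv^l$ lies either in $[s_i-\eta/3,s_i+\eta/3]$ or on one side of $[s_i-\eta/4,s_i+\eta/4]$. Such vectors are total in the part of $\cS\otimes\cS$ with energy at most $E$. We have
\[
\la\Psi,\Phi\ra=\lim_{t\to\infty}\la S_i\Psi(t),w_i\psi(t)\otimes\vac\ra .
\]

Suppose some stable particle is of the first type. Then $S_i\Psi(t)$ is asymptotically supported on configurations with a particle in the strip $|y^l-s_i|\le2\eta/5$. But $w_i\chi_0$ is a gap family for this strip, so it is asymptotically empty in $w_i\psi(t)$. The limit is zero.

Otherwise $S_i$ exchanges the copies of the stable particles on the right and fixes those on the left. By \eqref{AC}, $S_i\Psi(t)=\xi''(t)\otimes\xi'''(t)+o(1)$ with $\xi'',\xi'''\in\cS$. By Lemma \ref{preserve} and $\psi\perp\cS$, we have $\la w_i\xi''(t),\psi(t)\ra\to0$. Again the limit is zero.
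\end{proof}

\section{Proof of Proposition \ref{P3}}\label{sec5}

\subsection{The virial operator}

Put $\cN=\sum_l(\tau^{ll})^\tot$. This operator commutes with $K$ and is bounded on vectors of bounded energy. Its fibers $\cN(K)$ are forms on $\Hint$. For $g$ near the identity, $U_g^*\cN U_g-\cN$ is the total of a density whose bounds are $O(|g-1|)$. So $1(M\le E)\cN(K)1(M\le E)$ is norm continuous in $K$.

Let $\mathrm{Sp}$ be the joint spectrum of $(H,P)$ on $\vac^\perp$. For $p=(p^0,\mathbf p)\in\mathrm{Sp}$ put
\[
p^+=p^0+p^1,\qquad K_p=(p^+,p^\perp),\qquad M(p)=\big((p^0)^2-|\mathbf p|^2\big)^{1/2},\qquad e(p)=|\mathbf p|^2/p^+ .
\]
Define
\[
\fn(p)=\lim_{\epsilon\to0}\inf\big\{\la\psi,\cN\psi\ra:\ \|\psi\|=1,\ \psi\text{ has spectral support within }\epsilon\text{ of }p\big\}.
\]
The function $\fn$ is locally bounded and lower semicontinuous.

\begin{lemma}\label{virial}
(a) If $p$ is in the spectrum of $(H,P)$ on a co-moving subspace, then $\fn(p)\le e(p)$.

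(b) If $\phi\in\Hint$ is a normalized eigenvector of $M$ with eigenvalue $M(p)$, then $\la\phi,\cN(K_p)\phi\ra=e(p)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a unit vector in a co-moving subspace, with spectral support within $\epsilon$ of $p$. Then $\psi\in\cL(Y)$ for a box $Y$ of diameter $O(\epsilon)$ around $\mathbf p/p^+$. Choose $f^l\in C_c^\infty$ equal to $y^l$ near $Y$. By \eqref{cons} and \eqref{LY},
\[
\frac d{dt}\Big(t\sum_l\la j^l_t(f^l)\ra_t\Big)=\sum_l\big\la\tau^l_t(\nabla f^l)+j^l_t(f^l-y\cdot\nabla f^l)\big\ra_t=\la\cN\ra_t+o(1).
\]
Integrate, and use \eqref{LY} once more for $f^l-p^l/p^+$. This gives
\[
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\la\cN\ra_t\,dt-e(p)\Big|\le C\epsilon .
\]
All the vectors $\psi(t)$ have the same spectral support, so (a) follows.

For (b) take $\psi=f\otimes\phi$ with $f$ supported near $K_p$. This is allowed by Lemma \ref{one}. Then $\la\cN\ra_t=\int|f(K)|^2\la\phi,\cN(K)\phi\ra\,dK$ does not depend on $t$. Shrink the support of $f$.
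\end{proof}

\subsection{States at infinity}

\begin{lemma}\label{center}
Let $f\in C_c^\infty(X)$ be normalized. Let $\phi_\nu\in\Hint$ be unit vectors of uniformly bounded mass which tend weakly to zero. Fix $R\ge1$. In the state $f\otimes\phi_\nu$, with probability tending to one, there is a direction $l$ with one particle in $\{x^l<-2R\}$ and another in $\{x^l>2R\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy} we may replace $\phi_\nu$ by $1(M_0\le\Lambda)\phi_\nu$, with an error which is uniformly small for large $\Lambda$. We may then work with a fixed number of particles, whose momenta lie in a compact set $\mathcal K\subset X$. Put $\psi=f\otimes\phi_\nu$. Since $B$ acts on $f$ alone, $\|B^l\psi\|\le C$. In the following estimate we may assume by density that $\psi\in C_c^\infty$.

Let $b\ge\kappa>0$ be smooth on $\R^d$, constant near infinity, and equal to $k^+$ near $\mathcal K$. Then $\sum_jx_j^lb(k_j)\psi=B^l\psi+O(1)$. Let $\vartheta$ be smooth, equal to $1$ on $[-2R,\infty)$ and to $0$ on $(-\infty,-3R]$. Put
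\[
\Theta=\prod_j\vartheta(x_j^l),\qquad h_j=\Theta\cdot(x_j^l+4R)^{1/2}.
\]
The function $h_j$ is uniformly Lipschitz in $x_j$, so $[h_j,[h_j,b(k_j)]]$ is bounded. Hence
\[
\kappa\sum_j\|h_j\psi\|^2\le\sum_j\operatorname{Re}\la h_j^2\psi,b(k_j)\psi\ra+C=\operatorname{Re}\Big\la\Theta^2\psi,\sum_j(x_j^l+4R)b(k_j)\psi\Big\ra+C\le C',
\]
uniformly in $\nu$. The same holds with $x^l$ replaced by $-x^l$.

Let $\mathcal E$ be the complement of the event in the statement. On $\mathcal E$, for each $l$, either all $x_j^l\ge-2R$ or all $x_j^l\le2R$. So $\||x|^{1/2}1_{\mathcal E}\psi\|\le C$. Weak convergence and the bound on the momenta give $\|1(|x|\le L)\psi\|\to0$ for every $L$. Therefore $\|1_{\mathcal E}\psi\|\to0$.
\end{proof}

\begin{lemma}\label{split}
Let $p\in\mathrm{Sp}$. Either $M(p)$ is an eigenvalue of $M$ and $\fn(p)=e(p)$, or there are $p_1,p_2\in\mathrm{Sp}$ with
\[
p=p_1+p_2,\qquad\fn(p)\ge\fn(p_1)+\fn(p_2).
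\]
\end{lemma}

\begin{proof}
Fix $E>p^0$. A \emph{$p$-sequence} is a sequence of low-energy vectors with $((H,P)-p)\psi_\nu\to0$. For each of them, $\liminf\la\psi_\nu,(\cN-\fn(p))\psi_\nu\ra\ge0$. Call the sequence \emph{minimal} if this expression tends to zero. The Schwarz inequality for the asymptotically non-negative form gives
\begin{equation}\label{minimal}
\la\psi_\nu',(\cN-\fn(p))\psi_\nu\ra\to0
\end{equation}
for every minimal $\psi_\nu$ and every $p$-sequence $\psi_\nu'$.

By Lemma \ref{dens}(c), $[\cN,\mu_R(f)]=\cO(R^{-1})$. So $\tilde\mu_R(f)$ and $w_i$ commute with $\chi_1\cN\chi_1$ up to $O(R^{-1})$. They also almost commute with $H$ and $K$. By \eqref{minimal}, they map minimal sequences to minimal sequences, provided $R=R_\nu\to\infty$.

\emph{Step 1: the compact case.} Take unit vectors realizing $\fn(p)$, and choose in each a fiber on which the expectation of $\cN$ is not above its average. By continuity of $\cN(K)$, we obtain unit vectors $\phi_\nu\in\Hint$ whose mass supports shrink to $M(p)$, with $\limsup\la\phi_\nu,\cN(K_p)\phi_\nu\ra\le\fn(p)$. Then $f_\nu\otimes\phi_\nu$ is minimal for any normalized $f_\nu$ whose supports shrink to $K_p$.

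Suppose a subsequence of $\phi_\nu$ converges weakly to $\phi\ne0$. Then $\phi$ is an eigenvector with eigenvalue $M(p)$. Apply \eqref{minimal} with $\psi_\nu'=f_\nu\otimes\phi$. This gives $\la\phi,\cN(K_p)\phi\ra=\fn(p)\|\phi\|^2$. By Lemma \ref{virial}(b), $\fn(p)=e(p)$.

\emph{Step 2: finding a cut.} Otherwise $\phi_\nu\to0$ weakly. By Lemma \ref{center} and a diagonal argument, there are a minimal sequence of unit vectors $\psi_\nu$, scales $R_\nu\to\infty$ and a direction $l$ with the following property. With probability at least $1/(2d)$, there are particles both in $\{y^l<-2\}$ and in $\{y^l>2\}$, where $y=x/R_\nu$.

Let $f_\pm$ be squares of test functions, equal to $1$ on $\{\pm y^l\ge2\}$ and supported in $\{\pm y^l\ge1\}$. On $\Ran\Pi_\Lambda$ every particle has $k^+\ge1/(C\Lambda)$. So \eqref{onebody} and \eqref{tail} give
\[
\liminf_{\nu\to\infty}\operatorname{Re}\la\psi_\nu,\mu(f_-)\mu(f_+)\psi_\nu\ra\ge C^{-1}\Lambda^{-2}-C\Lambda^{c-s}.
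\]
The right side is positive for large $\Lambda$.

Apply Section \ref{cuts} with $I=(-\frac12,\frac12)$ and $R=R_\nu$. Since $\sum_iw_i=1$, there are an index $i$ and a subsequence along which
\[
\psi_\nu'=w_i\,\tilde\mu(f_-)\tilde\mu(f_+)\psi_\nu
\]
has norm bounded below. This sequence is minimal. By \eqref{fG}, $\psi_\nu'=G_i\psi_\nu'+o(1)$.

\emph{Step 3: splitting.} Put $\Phi_\nu=S_i(\psi_\nu'\otimes\vac)$. A neighborhood of $Y_i$ is asymptotically empty in $\psi_\nu'$. So $S_i^2$ acts on $\psi_\nu'\otimes\vac$ as the identity, up to $o(1)$. By Lemmas \ref{small} and \ref{swap}(a), the commutators of $S_i$ with $H$, $K$ and $\cN$ tend to zero on this vector. Hence, in the doubled system,
\[
\|\Phi_\nu\|=\|\psi_\nu'\|+o(1),\qquad((H,P)-p)\Phi_\nu\to0,\qquad\la\Phi_\nu,\cN\Phi_\nu\ra=\fn(p)\|\Phi_\nu\|^2+o(1).
\]
The components of $\Phi_\nu$ with one copy in the vacuum are $\Gamma(1-\vartheta_i^R)\psi_\nu'$ and $\Gamma(\vartheta_i^R)\psi_\nu'$. They tend to zero, because either factor $\mu(f_\pm)$ can be commuted to the left, and $(1-\vartheta_i)f_+=\vartheta_if_-=0$. After a change of size $o(1)$ we may thus assume that $\Phi_\nu\in\vac^\perp\otimes\vac^\perp$, and that its total spectral support shrinks to $p$.

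Let $\fn'\le\fn$ be continuous on the compact set $\mathrm{Sp}\cap\{p^0\le E\}$. By compactness and the definition of $\fn$,
\[
\la\psi,(\cN-\fn'(H,P))\psi\ra\ge-\epsilon\|\psi\|^2
\]
whenever the spectral support of $\psi$ lies in this set and has small enough diameter. Decompose $\Phi_\nu$ in the joint spectral representation of the second copy. In each fiber the spectral support of the first copy has diameter $o(1)$. So the inequality applies to $\cN\otimes1$, and likewise to $1\otimes\cN$. We conclude that
\[
\fn(p)\ge\min\{\fn'(p_1)+\fn'(p_2):\ p_1,p_2\in\mathrm{Sp},\ p_1+p_2=p\}.
\]
The minimum is over a non-empty compact set. Let $\fn'$ increase to the lower semicontinuous function $\fn$. The minima converge to the minimum for $\fn$, which is attained.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $p$ be in the spectrum of $(H,P)$ on the co-moving subspace $\cC$. Every point of $\mathrm{Sp}$ has energy at least $m_0$. So finitely many applications of Lemma \ref{split} give $p=p_1+\dots+p_r$, where each $M(p_i)$ is an eigenvalue of $M$ and $\fn(p)\ge\sum_ie(p_i)$. By Lemma \ref{virial}(a),
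\[
\sum_i\frac{|\mathbf p_i|^2}{p_i^+}\le\frac{|\sum_i\mathbf p_i|^2}{\sum_ip_i^+}.
\]
The Schwarz inequality is the reverse one, so equality holds and all the vectors $\mathbf p_i/p_i^+$ coincide. Since $p_i^0/p_i^+=1-p_i^1/p_i^+$, the $p_i$ are proportional. Therefore $M(p)=\sum_iM(p_i)$.

The set of finite sums of eigenvalues of $M$ is countable. The spectral measure of $M$ on $\cC$ is concentrated on this set, so it is pure point. Thus $\cC\subset\Hi_1$.
\end{proof}

\end{document}
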